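\documentclass[11pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,float,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the F\"urst--Rautenbach bound\\ on uniquely restricted matchings in subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"urst and Rautenbach showed that, apart from the Heawood graph and the Desargues graph, every connected subcubic graph of order $n$ and girth at least $5$ has a uniquely restricted matching with at least $(n-1)/3$ edges. We give a short elementary proof that needs no computer. It also covers all subcubic graphs without $4$-cycles.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. A matching is \textit{uniquely restricted} \cite{ghl} if it is the only perfect matching of the subgraph induced by the vertices it covers. We write $\nu_{ur}(G)$ for the largest size of such a matching in a graph $G$, and $n(G)$ for the order of $G$.

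For $\Delta\geq 4$, F\"urst and Rautenbach \cite{fr1} obtained the bound $\nu_{ur}(G)\geq (n(G)-1)/\Delta$ for connected graphs of girth at least $5$ and maximum degree at most $\Delta$. They expected it to remain true for $\Delta=3$, and also in the presence of triangles. Together with Henning \cite{fhr}, they settled the subcubic case for girth at least $7$. In \cite{fr2} they reached girth $5$ and found exactly two exceptions: the Heawood graph $H_1$ of order $14$ and the Desargues graph $H_2$ of order $20$.

\begin{theorem}[F\"urst and Rautenbach \cite{fr2}]\label{t1}
Every connected subcubic graph $G$ of girth at least $5$ other than $H_1$ and $H_2$ satisfies
\[
\nu_{ur}(G)\geq \frac{n(G)-1}{3}.
\]
\end{theorem}

The induction in \cite{fr2} carries along a description of all non-cubic graphs that attain equality. This description involves the Gallai--Edmonds Structure Theorem and nine special blocks, whose uniquely restricted matching numbers are found by computer, and the proof takes seven lemmas and twelve claims.

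We neither use nor reprove this description. The main property of the extremal graphs that we need is that some maximum uniquely restricted matching misses any two prescribed vertices of degree at most $2$. This property, and its use at edge cuts of size at most $2$, are due to F\"urst and Rautenbach \cite[Lemma 6, Claims 1 and 2]{fr2}, who derive it from their description. We show that it follows directly from equality in the bound, which disposes of all non-cubic graphs at once. In a cubic counterexample we then examine the surroundings of a $6$-cycle, and these force $H_1$ or $H_2$. Allowing triangles costs only one short claim, so we prove Theorem~\ref{t1} in the following stronger form.

\begin{theorem}\label{t2}
Every connected subcubic graph $G$ without cycles of length $4$ other than $H_1$ and $H_2$ satisfies $\nu_{ur}(G)\geq (n(G)-1)/3$.
\end{theorem}

It remains to fix some notation and two simple inequalities. For a vertex set or an induced subgraph $A$ of a graph $H$, let $H-A$ arise by deleting the vertices of $A$, let $E_H(A)$ be the set of edges between $A$ and $H-A$, and let $m_H(A)=|E_H(A)|$. Put
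\[
f(H)=n(H)-3\nu_{ur}(H),
\]
so that the desired bound reads $f(G)\leq 1$. The function $f$ is additive over components, and
\begin{equation}\label{e1}
f(H)\leq f(H-X)+|X| \qquad\text{for every } X\subseteq V(H).
\end{equation}
Recall that the uniquely restricted matchings are those without an alternating cycle \cite{ghl}. Adding an edge at a vertex $u$ to a uniquely restricted matching of $H-N_H[u]$ creates no such cycle, since only one neighbor of $u$ is covered. This gives the following reduction, which is also used in \cite{fhr,fr1,fr2}:
\begin{equation}\label{e2}
f(H)\leq f(H-N_H[u])+d_H(u)-2 \qquad\text{whenever } d_H(u)\geq 1.
\end{equation}

\section{The exceptional graphs}

Indices are taken modulo $6$, except that $z_i$ means $z_0$ for even $i$ and $z_1$ for odd $i$. Let $F$ be the graph with the $14$ vertices $u_0,\ldots,u_5,w_0,\ldots,w_5,z_0,z_1$ and the edges $u_iu_{i+1}$, $u_iw_i$, and $w_iz_i$ for all $i$, see Figure~\ref{fig1}. The two exceptional graphs are obtained as follows.
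\begin{itemize}
\item For $H_1$, add to $F$ the three edges $w_iw_{i+3}$.
\item For $H_2$, add to $F$ a new $6$-cycle $v_0\ldots v_5$ and the six edges $v_iw_i$.
\end{itemize}

\begin{figure}[H]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4pt}]
\foreach \i in {0,...,5}{
  \node[v,label=below left:{$u_{\i}$}] (u\i) at (1.4*\i,2.2) {};
  \node[v,label=left:{$w_{\i}$}] (w\i) at (1.4*\i,1.1) {};
  \draw (u\i)--(w\i);
}
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u5);
\draw (u0) to[out=18,in=162] (u5);
\node[v,label=below:{$z_0$}] (z0) at (2.8,0) {};
\node[v,label=below:{$z_1$}] (z1) at (4.2,0) {};
\foreach \i in {0,2,4}{\draw (z0)--(w\i);}
\foreach \i in {1,3,5}{\draw (z1)--(w\i);}
\end{tikzpicture}
\caption{The common subgraph $F$ of $H_1$ and $H_2$.}\label{fig1}
\end{figure}

Although the proof does not need it, one can see by hand that both graphs violate the bound. A uniquely restricted matching of size $k$ in a bipartite graph yields a $k\times k$ submatrix of the biadjacency matrix with determinant $\pm1$, cf.\ \cite{hs}, so $k$ is at most the rank of that matrix modulo $2$. For $H_1$, the incidence graph of the Fano plane, this rank is $4$. For $H_2$, the incidence graph of the edges and triangles of $K_5$, it is $6$, the dimension of the cycle space of $K_5$.

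Let $C=u_0\ldots u_5$ be a $6$-cycle in a cubic graph of girth at least $5$. By the girth, each $u_i$ has exactly one neighbor $w_i$ outside $C$, and $w_i=w_j$ is possible only for $j\in\{i,i+3\}$. We call $C$ \textit{closed} if $w_0,w_2,w_4$ have a common neighbor and $w_1,w_3,w_5$ have a common neighbor. For incidence graphs of points and lines, this is a form of the classical axiom of Pasch and Veblen.

\begin{lemma}\label{l1}
Let $G$ be a connected cubic graph of girth at least $5$ with $n(G)\neq 10$. If $G$ has a $6$-cycle and all its $6$-cycles are closed, then $G$ is isomorphic to $H_1$ or $H_2$.
\end{lemma}

\begin{proof}
Take $C$ and the $w_i$ as above, and let $z_i$ be the common neighbor of $w_i,w_{i+2},w_{i+4}$. Since $z_i$ has three neighbors outside $C$, it neither lies on $C$ nor equals any $w_j$. If $w_i=w_{i+3}$ for some $i$, then this vertex is adjacent to $u_i,u_{i+3},z_0,z_1$. Hence $z_0=z_1$ and $\{w_0,w_2,w_4\}=\{w_1,w_3,w_5\}$, and the vertices named so far form a cubic graph of order $10$, which is excluded. So these vertices are distinct and span a copy of $F$.

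Let $v_i$ be the neighbor of $w_i$ other than $u_i$ and $z_i$. As the $6$-cycle $w_{i-1}u_{i-1}u_iu_{i+1}w_{i+1}z_{i+1}$ is closed,
\[
\text{$v_{i-1}$, $w_i$, $v_{i+1}$ are three distinct vertices with a common neighbor $y_i$.}
\]
Suppose that some $v_j$ lies in $F$. The degrees and the girth leave only $v_j=w_{j+3}$. Then $y_{j+1}$ is adjacent to $w_{j+3}$ and $w_{j+1}$, so $y_{j+1}=z_{j+1}$ and $v_{j+2}=w_{j+5}$. Repeating this step gives $v_{j+4}=w_{j+1}$, and $G$ is $H_1$.

If no $v_j$ lies in $F$, then $y_i\notin\{u_i,z_i\}$, and so $y_i=v_i$ for all $i$. Thus $v_0\ldots v_5v_0$ is a walk with $v_{i-1}\neq v_{i+1}$ for all $i$. As there is no triangle, it is a $6$-cycle, and $G$ is $H_2$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Assume that the theorem fails, and choose a counterexample $G$ with as few vertices as possible. Then $f(G)\geq 2$. A connected proper induced subgraph $A$ of $G$ is not cubic, so it differs from $H_1$ and $H_2$, and satisfies $f(A)\leq 1$. We call $A$ \textit{tight} if $f(A)=1$. By additivity,
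\begin{equation}\label{e3}
\text{every proper induced subgraph $H$ of $G$ has at least $f(H)$ tight components.}
\end{equation}

\begin{claim}\label{c1}
Let $H$ be an induced subgraph of $G$, possibly $G$ itself, that contains a tight graph $A$. Suppose that $E_H(A)$ is $\{ab\}$ or $\{ab,a'b'\}$, where $a$ and $a'$ are distinct vertices of $A$, and $b=b'$ is allowed. Then
\[
f(H)\leq f(H-A-b)-1.
\]
\end{claim}

\begin{proof}
We use induction on $n(A)$. Let $X$ be $\{a\}$ or $\{a,a'\}$, respectively. It suffices to show that $\nu_{ur}(A-X)=\nu_{ur}(A)$. Indeed, combine $ab$ with maximum uniquely restricted matchings of $A-X$ and $H-A-b$. The edge $ab$ is the only edge of $E_H(A)$ with both ends covered, so it lies on no alternating cycle, and the combined matching is uniquely restricted. This yields $f(H)\leq f(A)+f(H-A-b)-2$, as required.

Suppose then that $\nu_{ur}(A-X)<\nu_{ur}(A)$, that is, $f(A-X)\geq 4-|X|$. The vertices of $X$ have degree at most $2$ in $A$, so $A-X$ has at most $2|X|$ components. By (\ref{e3}), we get $|X|=2$, and $A-X$ has two tight components $B$ and $D$.

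If one of them, say $B$, is joined to $X$ by a single edge, let $x$ be the end of this edge in $X$. Then $A-B$ is connected and $x$ has degree at most $1$ in it, so $A-B-x$ is connected.

Otherwise, $B$ and $D$ each receive two of the at most four edges of $A$ at $X$. As $A$ is connected, it consists of $B$, $D$, and $X$, and each of $a,a'$ has one neighbor in $B$ and one in $D$. Since there is no $4$-cycle, we may assume that their neighbors in $B$ are distinct. With $x=a$, the graph $A-B-x$ is again connected.

In either case, the induction hypothesis applies to $B$ within $A$ and gives the contradiction $1=f(A)\leq f(A-B-x)-1\leq 0$.
\end{proof}

\begin{claim}\label{c2}
$G$ is cubic, $G-u$ is tight for every vertex $u$, and $m_G(A)\geq 3$ for every tight $A$.
\end{claim}

\begin{proof}
By (\ref{e1}) and (\ref{e3}), the graph $G-u$ has a tight component $A$. It has at most two other components. If $u$ had at most two neighbors in $A$, then Claim~\ref{c1} would give $f(G)\leq f(G-A-u)-1\leq 1$. So $u$ has three neighbors in $A$, and $A=G-u$. In particular, $G$ is cubic and has no cutvertex, and hence no bridge.

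Now let $A$ be tight with $E_G(A)=\{ab,a'b'\}$, where $a,a'\in V(A)$. We have $a\neq a'$, since otherwise the third edge at $a$ would be a bridge. At most three edges leave $V(A)\cup\{b\}$, so $G-A-b$ has at most one component. Claim~\ref{c1} gives $f(G)\leq 0$, which is false.
\end{proof}

\begin{claim}\label{c3}
$G$ has girth at least $5$.
\end{claim}

\begin{proof}
Let $xyz$ be a triangle. The neighbors $x',y',z'$ of $x,y,z$ outside it are distinct, as there is no $4$-cycle. The graph $H=G-x'$ is tight, so (\ref{e2}), applied to $x$, and (\ref{e3}) show that $H-\{x,y,z\}$ has a tight component $A$. By symmetry, $yy'\in E_H(A)\subseteq\{yy',zz'\}$. Then $H-A-y$ is connected, and Claim~\ref{c1} gives $f(H)\leq 0$, although $H$ is tight.
\end{proof}

If a tight graph $A$ has a vertex $x$ of degree $1$ with neighbor $y$, then $f(A-\{x,y\})\geq 2$ by (\ref{e2}). In view of (\ref{e3}), this means that
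\begin{equation}\label{e4}
\text{$A-\{x,y\}$ consists of two tight components, each joined to $y$ by exactly one edge.}
\end{equation}

\begin{claim}\label{c4}
$G$ has a $6$-cycle.
\end{claim}

\begin{proof}
Deleting a vertex from $G$ leaves a tight graph that contains a cycle. Let $A$ be a smallest tight graph containing a cycle. By (\ref{e4}), it has no vertex of degree $1$. Since $A$ is not cubic, some vertex $u$ has exactly two neighbors $v$ and $w$ in $A$. By (\ref{e2}) and (\ref{e3}), the graph $A-\{u,v,w\}$ has a tight component $T$, which is a tree by the choice of $A$. It is not a single vertex, because that vertex would form a $4$-cycle with $v,u,w$.

Let $x$ be an end of a longest path in $T$, and let $y$ be its neighbor in $T$. By (\ref{e4}), the vertex $y$ has degree $3$ in $T$, so it is adjacent to a second leaf $x'$ of $T$. Both $x$ and $x'$ have a neighbor in $\{v,w\}$, and these neighbors differ, as there is no $4$-cycle. Up to symmetry, $uvxyx'w$ is a $6$-cycle.
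\end{proof}

\begin{claim}\label{c5}
Every $6$-cycle of $G$ is closed.
\end{claim}

\begin{proof}
Let $u_0\ldots u_5$ be a $6$-cycle, and let $w_i$ be the neighbor of $u_i$ outside it. By symmetry, it suffices to find a common neighbor of $w_0,w_2,w_4$. Consider the four triples
\begin{gather*}
N_G(u_0)=\{u_5,u_1,w_0\},\qquad N_G(u_2)=\{u_1,u_3,w_2\},\qquad N_G(u_4)=\{u_3,u_5,w_4\},\\
W=\{w_0,w_2,w_4\}.
\end{gather*}
Any two of them share exactly one vertex, and their union $P$ has six vertices. Moreover, $W$ is the only triple in $P$ that meets each of the three neighborhoods at most once.

Let $R=G-(P\cup\{u_0,u_2,u_4\})$. We apply (\ref{e2}) to $u_0,u_2,u_4$ in turn. Their degrees at the time of deletion are $3,2,1$, so $f(R)\geq f(G)\geq 2$. Since $m_G(R)\leq 9$, it follows from (\ref{e3}) and Claim~\ref{c2} that $R$ has two or three tight components. One of them, say $A$, therefore satisfies
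\[
3\leq m_G(A)\leq 4 \qquad\text{and}\qquad f(R-A)\leq 2.
\]
If $A$ is a single vertex, then its neighborhood is $W$, as there is no $4$-cycle, and we are done. We assume that $n(A)\geq 2$ and derive a contradiction.

If $A$ had a vertex of degree $1$, then two edges of $E_G(A)$ would end there, and the two tight components $A_1,A_2$ from (\ref{e4}) would satisfy $m_G(A_1)+m_G(A_2)\leq (4-2)+2$, contrary to Claim~\ref{c2}. Hence the edges of $E_G(A)$ have distinct ends in $A$.

Choose $p\in P$ with the most neighbors in $A$. It has at most two, so another vertex $b\in P$ has a neighbor in $A$. Choose two further vertices $q,q'\in P$ such that every edge of $E_G(A)$ has an end in $\{p,b,q,q'\}$. At most one of the four triples contains both $p$ and $b$, so we may assume that $S=\{p,b,q\}$ is none of them. At most two edges join $A$ to $\{b,q'\}$: either $p$ receives two edges of $E_G(A)$, or every vertex of $P$ receives at most one. Thus Claim~\ref{c1} applies to $A$ within $G-\{p,q\}$, and with (\ref{e1}) we obtain
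\[
f(G)\leq f(G-\{p,q\})+2\leq f(G-A-S)+1.
\]
Since $S$ is none of the four triples, it contains exactly two neighbors of one of $u_0,u_2,u_4$. By symmetry, it consists of two neighbors of $u_0$ and one of $u_3,w_2$. Starting from $G-A-S$, we again apply (\ref{e2}) to $u_0,u_2,u_4$ in turn. This time each of them has degree $1$ when it is deleted, and the graph that remains is $R-A$. Hence
\[
f(G)\leq f(G-A-S)+1\leq f(R-A)-2\leq 0,
\]
which is the desired contradiction.
\end{proof}

Since $f(G-u)=1$ for every vertex $u$, we have $n(G)\equiv 2\pmod 3$, and so $n(G)\neq 10$. By Claims~\ref{c2}--\ref{c5} and Lemma~\ref{l1}, the graph $G$ is isomorphic to $H_1$ or $H_2$, contrary to its choice. This proves Theorem~\ref{t2}, and with it Theorem~\ref{t1}. \qed

\begin{thebibliography}{9}
\bibitem{fhr} M. F\"urst, M.A. Henning, and D. Rautenbach, Uniquely restricted matchings in subcubic graphs, Discrete Appl. Math. 262 (2019) 189--194.
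\bibitem{fr1} M. F\"urst and D. Rautenbach, Lower bounds on the uniquely restricted matching number, Graphs Combin. 35 (2019) 353--361; arXiv:1803.11032.
\bibitem{fr2} M. F\"urst and D. Rautenbach, Uniquely restricted matchings in subcubic graphs without short cycles, arXiv:1810.04473 (2018).
\bibitem{ghl} M.C. Golumbic, T. Hirst, and M. Lewenstein, Uniquely restricted matchings, Algorithmica 31 (2001) 139--154.
\bibitem{hs} D. Hershkowitz and H. Schneider, Ranks of zero patterns and sign patterns, Linear Multilinear Algebra 34 (1993) 3--19.
\end{thebibliography}

\end{document}
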